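\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rmS}{\mathrm{S}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}

\title{A Rank Argument for\\Non-Holomorphic Congruences of\\Hurwitz Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract:}
Beckwith, Raum, and Richter proved that if a prime $\ell>3$ divides all Hurwitz class numbers $H(an+b)$, and $-b$ is a square modulo~$a$, then $\ell$ divides~$a$. We give a short proof, which also yields their later result that $\ell$ divides~$b$. By the Eichler--Selberg trace formula, certain matrices of class number sums have bounded rank. A counterexample would force these matrices to have unbounded rank modulo~$\ell$.
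\\[.35em]
\textsf{\textbf{Hurwitz class numbers}} {\tiny$\blacksquare$}
\textsf{\textbf{Ramanujan-type congruences}} {\tiny$\blacksquare$}
\textsf{\textbf{trace formula}}
\\[.15em]
\textsf{\textbf{MSC Primary: 11E41}} {\tiny$\blacksquare$}
\textsf{\textbf{MSC Secondary: 11F25, 11F33}}

\vspace{\baselineskip}

\noindent
Class number relations are a classical means of showing that a prime does not divide some class number. Hartung~\cite{hartung} used the Kronecker--Hurwitz relation for this purpose, and Horie~\cite{horie} and Wiles~\cite{wiles} used trace formulas to impose splitting conditions on the resulting imaginary quadratic fields.

On some arithmetic progressions, however, all Hurwitz class numbers~$H(D)$ share a prime factor. Beckwith, Raum, and Richter~\cite{brr1} found Ramanujan-type congruences such as
\[
  H(5^3n+25)\equiv 0 \pmod{5}
  \quad\text{and}\quad
  H(7^3n+147)\equiv 0 \pmod{7}.
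\]
They call a congruence on $a\ZZ+b$ non-holomorphic if $-b$ is a square modulo~$a$, since the progression then meets the non-holomorphic part of Zagier's Eisenstein series of weight~$\frac32$~\cite{zagier}. Both examples are of this kind. Our aim is a simple proof of the following restriction on such congruences.

\begin{maintheorem}\label{thm:main}
Let $\ell$ be a prime, and let $a\ge1$ and $b$ be integers such that $-b$ is a square modulo~$a$. Suppose that
\[
  H(an+b)\equiv 0 \pmod{\ell}
\]
for every $n\in\ZZ$. Then $\ell\mid a$ and $\ell\mid b$.
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}
\item[(1)]
The conclusion $\ell\mid a$ for $\ell>3$ is the main theorem of~\cite{brr1}. The same authors obtained $\ell\mid b$ in~\cite{brr2}, by a second argument that takes $\ell\mid a$ as an input. They treated $\ell=3$ in~\cite{brr3}, where they also discuss $\ell=2$ by means of genus theory. Our contribution is the proof, which covers both conclusions and all primes at once and uses no result of these papers.
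\item[(2)]
The proof also recovers Theorem~A of~\cite{brr3} on imaginary quadratic fields with prescribed split primes; see Remark~\ref{rm:fields}.
\end{enumerate}
\end{mainremark}

We owe the starting point to~\cite{brr1,brr2}: a congruence removes the class numbers from a class number relation, and the remaining sum over small divisors can be tested at indices with two large prime factors. In those papers the relation comes from the holomorphic projection of a harmonic Maass form times a theta series. The divisor sum is evaluated on a specially constructed subprogression, by going through the square roots of~$-b$. The contradiction comes from a theorem of Serre, which rests on Galois representations and the Chebotarev density theorem.

We change each of these steps. The relation is read off from the Eichler--Selberg trace formula, which collapses when the level divides the index. The identity $H(Df^2)=fH(D)$ of Lemma~\ref{la:split} reduces us to progressions of units, where the divisor sum takes a few lines to evaluate. Finally, we replace Serre's theorem by the fact, familiar from combinatorics, that the rank of a matrix cannot increase under reduction modulo~$\ell$. Apart from the trace formula, all we use about cusp forms is that they form finite-dimensional complex vector spaces on which $T_{mn}=T_mT_n$ for co-prime $m$ and~$n$. In particular, no modular form is reduced modulo~$\ell$.

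\section{Preliminaries}

Throughout, $\varphi$ is Euler's function, $\mu$ is the M\"obius function, and factorizations are into positive integers. For $x,y\in\QQ$, the congruence $x\equiv y\pmod{\ell}$ means that $(x-y)/\ell$ is $\ell$-integral, that is, has denominator co-prime to~$\ell$. We use Dirichlet's theorem in the following form~\cite[Chapter~4]{davenport}: if $\gcd(u,N)=1$, then the sum of $1/p$ over the primes $p\equiv u\pmod{N}$ diverges.

\subsection{Hurwitz class numbers}

For $D>0$, the number $H(D)$ counts the $\mathrm{SL}_2(\ZZ)$-classes of positive definite integral binary quadratic forms of discriminant~$-D$, where the classes of multiples of $x^2+y^2$ and $x^2+xy+y^2$ have weights $\frac12$ and~$\frac13$. Let $-D_0<0$ be a fundamental discriminant and $g\ge1$. Summing the class number formula for quadratic orders~\cite[Theorem~7.24]{cox} over the conductors $d\mid g$ gives
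\begin{equation}\label{eq:orders}
  H(D_0g^2)
  =
  H(D_0)\sum_{d\mid g} d\prod_{p\mid d}
  \Big(1-\frac1p\Big(\frac{-D_0}{p}\Big)\Big),
\end{equation}
where $p$ runs over primes and $\big(\frac{\cdot}{p}\big)$ is the Kronecker symbol.

\begin{lemma}\label{la:split}
Let $-D<0$ be a discriminant and $f\ge1$. If $\big(\frac{-D}{p}\big)=1$ for all primes $p\mid f$, then $H(Df^2)=fH(D)$.
\end{lemma}

\begin{proof}
Write $D=D_0g^2$ with $-D_0$ fundamental. Every prime $p\mid f$ satisfies $p\nmid g$ and $\big(\frac{-D_0}{p}\big)=1$. The sum in~\eqref{eq:orders} is multiplicative in~$g$, so replacing $g$ by $gf$ multiplies it by $\sum_{d\mid f}\varphi(d)=f$.
\end{proof}

\subsection{The Eichler--Selberg trace formula}

Let $\chi$ be an even Dirichlet character modulo~$N$ of conductor~$N_\chi$, with $\chi(x)=0$ if $\gcd(x,N)>1$. The space $\rmS_2(N,\chi)$ of weight~$2$ cusp forms for $\Gamma_0(N)$ with character~$\chi$ is finite-dimensional, and its Hecke operators satisfy $T_{mn}=T_mT_n$ whenever $\gcd(m,n)=1$; see~\cite[Section~5.3]{ds}. Let $\delta_\chi$ be $1$ if $\chi$ is principal and $0$ otherwise. We need the multiplicative functions
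\[
  \sigma_N(n):=\sum_{\substack{d\mid n\\ \gcd(d,N)=1}}\frac nd
  \qquad\text{and}\qquad
  \psi(n):=n\prod_{p\mid n}\Big(1+\frac1p\Big).
\]

For arbitrary level and index, the trace formula is due to Cohen and Oesterl\'e~\cite{cohen,oesterle}. We quote it from Popa, and will use it only through Corollary~\ref{cor:trace}.

\begin{theorem}[{Eichler--Selberg trace formula in weight $2$; \cite[Theorem~3]{popa}}]\label{thm:trace}
For all $N,n\ge1$, we have
\begin{multline*}
  \tr\big(T_n,\rmS_2(N,\chi)\big)
  =
  \delta_\chi\sigma_N(n)
  -\frac12\sum_{t^2\le4n}\;\sum_{\substack{v\mid N\\ v^2\mid 4n-t^2}}
   C(v,t,n)\,H\Big(\frac{4n-t^2}{v^2}\Big)
  \\
  -\frac12\sum_{n=de}\Phi(d,e)\min(d,e),
\end{multline*}
where
\begin{align*}
  C(v,t,n)
  &:=
  \sum_{w\mid v}\mu\Big(\frac vw\Big)\frac{\psi(N)}{\psi(N/w)}
  \sum_{\substack{x\in(\ZZ/N\ZZ)^\times\\ x^2-tx+n\equiv0\pmod{Nw}}}\chi(x),
  \\
  \Phi(d,e)
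  &:=
  \sum_{\substack{N=rs\\ \gcd(r,s)\,\mid\,\gcd(N/N_\chi,\,d-e)}}
  \varphi\big(\gcd(r,s)\big)\,\chi(x_{r,s}),
\end{align*}
and $x_{r,s}$ is any integer with $x_{r,s}\equiv d\pmod{r}$ and $x_{r,s}\equiv e\pmod{s}$. Here $H(0):=-\frac1{12}$.
\end{theorem}

\begin{corollary}\label{cor:trace}
If $N>1$ and $N\mid n$, then
\[
  \tr\big(T_n,\rmS_2(N,\chi)\big)
  =
  \delta_\chi\sigma_N(n)
  -\frac12\sum_{t^2<4n}\chi(t)H(4n-t^2)
  -\frac12\sum_{n=de}\chi(d+e)\min(d,e).
\]
\end{corollary}

\begin{proof}
A unit $x$ satisfies $x^2-tx+n\equiv0\pmod{N}$ if and only if $x\equiv t\pmod{N}$. Hence only $t$ co-prime to~$N$ contribute. For such~$t$ the number $4n-t^2$ is co-prime to~$N$, so it is nonzero and only $v=1$ occurs. Moreover, $C(1,t,n)=\chi(t)$.

A nonzero term of $\Phi(d,e)$ has $\gcd(r,d)=\gcd(s,e)=1$. Since $rs\mid de$, this forces
\[
  r=\gcd(N,e),\quad s=\gcd(N,d),\quad \gcd(r,s)=1,\quad x_{r,s}\equiv d+e\pmod{N}.
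\]
So there is at most one nonzero term, and it equals $\chi(d+e)$. Conversely, if $\chi(d+e)\ne0$, then each prime factor of~$N$ divides exactly one of $d$ and~$e$. Then $\gcd(N,e)$ and $\gcd(N,d)$ are co-prime with product~$N$, and this term does occur. Thus $\Phi(d,e)=\chi(d+e)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix a positive multiple $N$ of~$8$ and an integer $u$ co-prime to~$N$. For positive multiples $n$ of~$N$, set
\begin{equation}\label{eq:def}
  \lambda(n):=\sum_{\substack{n=de,\ d<e\\ d+e\equiv\pm u\pmod{N}}}d
  \qquad\text{and}\qquad
  c(n):=\lambda(n)+\sum_{\substack{t^2<4n\\ t\equiv u\pmod{N}}}H(4n-t^2).
\end{equation}
The next two lemmas describe $c$ and $\lambda$ at the indices $Npq$ for primes $p$ and~$q$.

\begin{lemma}\label{la:rank}
There is an integer $R$, depending only on~$N$, such that for all $k\ge1$ and all distinct primes $p_1,\ldots,p_k,q_1,\ldots,q_k>N$, the matrix $\big(c(Np_iq_j)\big)_{1\le i,j\le k}$ has rank at most~$R$.
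\end{lemma}

\begin{proof}
Let $\chi$ run over the even characters modulo~$N$. The sum $\sum_\chi\overline{\chi(u)}\chi(x)$ equals $\varphi(N)/2$ if $x\equiv\pm u\pmod{N}$, and vanishes otherwise. We multiply the formula of Corollary~\ref{cor:trace} by $\overline{\chi(u)}$ and sum over~$\chi$. The surviving terms pair off under $t\mapsto-t$ and $(d,e)\mapsto(e,d)$, because $u\not\equiv-u\pmod{N}$ and because $d+e\equiv\pm u\pmod{N}$ forces $d+e$ to be odd. Hence
\begin{equation}\label{eq:relation}
  \frac{\varphi(N)}2\,c(n)
  =
  \sigma_N(n)-\sum_\chi\overline{\chi(u)}\,\tr\big(T_n,\rmS_2(N,\chi)\big).
\end{equation}
For $n=Np_iq_j$ we have $\sigma_N(n)=\sigma_N(Np_i)\,\sigma_N(q_j)$ and $T_n=T_{Np_i}T_{q_j}$. The first term on the right of~\eqref{eq:relation} therefore gives a matrix of rank one. Since $(X,Y)\mapsto\tr(XY)$ is a bilinear form on the endomorphisms of $\rmS_2(N,\chi)$, the term of~$\chi$ gives a matrix of rank at most $(\dim\rmS_2(N,\chi))^2$. We can take $R=1+\sum_\chi(\dim\rmS_2(N,\chi))^2$.
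\end{proof}

\begin{lemma}\label{la:divisors}
There is an integer $\kappa$, depending only on $N$ and~$u$, such that
\[
  \lambda(Npq)=\kappa+\min(p,Nq)+\min(Np,q)
\]
for all distinct primes $p,q>N$ with $p\equiv q\equiv u\pmod{N}$.
\end{lemma}

\begin{proof}
Each unordered factorization of $Npq$ into two factors is either $\{r,spq\}$ or $\{rp,sq\}$, for a unique ordered pair $(r,s)$ with $rs=N$.

In the first case the smaller factor is~$r$, and the condition in~\eqref{eq:def} reads $r+su^2\equiv\pm u\pmod{N}$. The total contribution $\kappa$ of this case is thus independent of $p$ and~$q$.

In the second case the condition reads $r+s\equiv\pm1\pmod{N}$. It holds for $(r,s)=(1,N)$ and $(N,1)$, which contribute the two minima. It fails for $r,s\ge2$, since then $1<r+s\le N/2+2<N-1$.
\end{proof}

Comparing the two lemmas rules out congruences on the progression $N\ZZ-u^2$.

\begin{proposition}\label{prop:units}
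For every prime $\ell\mid N$, there is a positive integer $D\equiv-u^2\pmod{N}$ with $H(D)\not\equiv0\pmod{\ell}$.
\end{proposition}

\begin{proof}
Suppose not. All arguments $4n-t^2$ in~\eqref{eq:def} are congruent to $-u^2$ modulo~$N$. Hence $c(n)$ is $\ell$-integral and $c(n)\equiv\lambda(n)\pmod{\ell}$ for every positive multiple $n$ of~$N$.

There are infinitely many pairs of primes $p\equiv q\equiv u\pmod{N}$ with $p<q<Np$. Otherwise the primes in this residue class would eventually grow at least geometrically, and the sum of their reciprocals would converge, contrary to Dirichlet's theorem. With $R$ as in Lemma~\ref{la:rank}, choose $k=R+2$ such pairs $(p_i,q_i)$ with $p_1>N$ and $p_{i+1}>Nq_i$. Lemma~\ref{la:divisors} gives
\[
  \lambda(Np_iq_j)
  =
  \kappa+
  \begin{cases}
    p_i+Np_i, & \text{if } i<j;\\
    p_i+q_i,  & \text{if } i=j;\\
    Nq_j+q_j, & \text{if } i>j.
  \end{cases}
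\]
Since $\ell\mid N$, we obtain
\[
  \big(c(Np_iq_j)\big)_{i,j}\equiv uI+(\kappa+u)J \pmod{\ell},
\]
where $I$ is the $k\times k$ identity matrix and $J$ is the matrix with all entries~$1$. Over~$\FF_\ell$, the matrix $uI$ has rank~$k$ and $J$ has rank one, so the right hand side has rank at least $k-1=R+1$. Thus the left hand side has a minor of size $R+1$ that is nonzero modulo~$\ell$, and hence nonzero. This contradicts Lemma~\ref{la:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\beta\in\ZZ$ with $\beta^2\equiv-b\pmod{a}$, and set $f=\gcd(a,\beta)$ and $N=8a\ell$. The integer $\beta/f$ is a unit modulo~$a/f$. As $a/f$ divides~$N$, it lifts to a unit $u$ modulo~$N$, which then satisfies $fu\equiv\beta\pmod{a}$.

Proposition~\ref{prop:units} provides a positive $D\equiv-u^2\pmod{N}$ with $H(D)\not\equiv0\pmod{\ell}$. Since $u$ is co-prime to~$N$ and $8\mid N$, the number $-D\equiv1\pmod{8}$ is a discriminant, and $\big(\frac{-D}{p}\big)=1$ for all primes $p\mid N$. We also have $f\mid N$ and $Df^2\equiv-\beta^2\equiv b\pmod{a}$. Lemma~\ref{la:split} and the assumed congruence yield
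\[
  fH(D)=H(Df^2)\equiv0 \pmod{\ell}.
\]
Therefore $\ell\mid f$. This means that $\ell$ divides $a$ and~$\beta$, and hence also~$b$.
\end{proof}

\begin{remark}\label{rm:fields}
Given a prime $\ell$ and a finite set $S$ of primes, apply Proposition~\ref{prop:units} with $N=8\ell\prod_{p\in S}p$ and $u=1$. Then $2$ and all primes in~$S$ split in $\QQ(\sqrt{-D})$. In particular, the discriminant $-D_0$ of this field is neither $-3$ nor~$-4$, so its class number is $H(D_0)$. By~\eqref{eq:orders}, this class number divides $H(D)$ and is therefore co-prime to~$\ell$. For sets $S$ of odd primes, the existence of such a field is Theorem~A of~\cite{brr3}.
\end{remark}

\end{document}
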